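\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title[Flip-flops of posets of cluster tilting objects]
{An elementary proof of the flip-flop theorem for posets of cluster
tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\ftors}{ftors}
\DeclareMathOperator{\Cone}{Cone}

\newcommand{\lp}{{}^{\perp}}
\newcommand{\ol}{\overline}
\newcommand{\Qx}{Q \setminus \{x\}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
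\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Ladkani's theorem that reflecting an acyclic
quiver at a sink changes its poset of cluster tilting objects by a
flip-flop. Once the posets are written in terms of torsion classes, the
proof is linear algebra. It uses no mutations, Ext groups or
triangulated categories.

As a consequence we recover the universal derived equivalence of these
posets for derived equivalent path algebras, and of the Cambrian
lattices attached to the orientations of a Dynkin diagram.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of
Ladkani~\cite{Ladkani07c}, which describes how the poset of cluster
tilting objects of a quiver changes under a reflection.

Let $k$ be an algebraically closed field and $Q$ a finite acyclic
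quiver. We write $\rep Q$ for its category of finite dimensional
representations. A \emph{torsion class} in $\rep Q$ is a nonempty class
closed under quotients and extensions. It is \emph{finitely generated}
if for some $M$ it equals $\fac M$, the class of quotients of the
powers $M^r$. Let $\tors Q$ be the set of torsion classes and
$\ftors Q$ the subset of the finitely generated ones. Both are ordered
by \emph{reverse} inclusion.

The basic cluster tilting objects of the cluster category
$\cC_Q$~\cite{BMRRT06}, taken up to isomorphism, form a set
$\cT_{\cC_Q}$. Such an object $T$ is the sum of a representation
$\widehat{T}$ and of shifted projectives, and one sets $T \leq T'$ when
$\fac \widehat{T} \supseteq \fac \widehat{T'}$. This is a partial order
because of the following standard fact,
see~\cite[Theorems~1.1 and~2.11]{IngallsThomas09}: the map
$T \mapsto \fac \widehat{T}$ is a bijection onto $\ftors Q$. Thus
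\begin{equation} \label{e:IT}
\cT_{\cC_Q} \simeq \ftors Q
\end{equation}
as posets. We need nothing else about cluster categories.

An order preserving map $f : X \to Y$ of posets gives rise to two
orders $\leq^f_+$ and $\leq^f_-$ on $X \sqcup Y$. Each restricts to the
given orders on $X$ and on $Y$, and the only relations between
$a \in X$ and $b \in Y$ are
\begin{align*}
a \leq^f_+ b \Longleftrightarrow f(a) \leq b , &&
b \leq^f_- a \Longleftrightarrow b \leq f(a) .
\end{align*}
Posets isomorphic to these two are said to be related by a
\emph{flip-flop}.

Fix a sink $x$ of $Q$. Reversing the arrows at $x$ gives a quiver $Q'$,
the BGP reflection~\cite{BGP73} of $Q$ at $x$.

\begin{theorem}[{\cite[Theorem~1.1]{Ladkani07c}}] \label{t:ff}
There is an order preserving map $f : X \to Y$ such that
$\cT_{\cC_Q} \simeq (X \sqcup Y, \leq^f_+)$ and
$\cT_{\cC_{Q'}} \simeq (X \sqcup Y, \leq^f_-)$.
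\end{theorem}

Here is the plan of the proof. Put $R = \Qx$, and let $S$ and $S'$ be
the simple representations of $Q$ and $Q'$ at $x$. Up to summands $S$
or $S'$, a representation of either quiver is a pair $(N,K)$, where
$N \in \rep R$ and $K$ is a subspace of a vector space built from $N$
(Section~\ref{sec:pairs}). We take
\begin{align*}
X = \ftors R , && Y = \{ \cV \in \ftors Q \,:\, S \notin \cV \} ,
\end{align*}
and let $f(\cU)$ consist of all the pairs $(N,K)$ with $N \in \cU$.
Section~\ref{sec:X} finds a copy of $X$ in each of $\ftors Q$ and
$\ftors Q'$. Section~\ref{sec:Y} shows that both complements are copies
of $Y$, and the relations between the two parts can then be read off
from the definition of $f$. Section~\ref{sec:example} contains an
example.

\medskip

We know of two earlier proofs, both of which also rely
on~\eqref{e:IT}. Ladkani~\cite{Ladkani07c} defines one map for $Q$ and
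another for $Q'$ by mutation. He analyzes them separately, using
complements of tilting modules and results of~\cite{Ladkani07t}, and
compares them through Zhu's equivalence of cluster
categories~\cite{Zhu07}. Goguet~\cite{Goguet26} proves a more general
theorem, for algebras related by a $1$-APR tilt. He embeds the two
posets in a poset of silting complexes, and uses silting mutation and
the completion theorems of $\tau$-tilting theory~\cite{AIR14}. By a
second argument, based on the reduction of $s$-torsion pairs in
extriangulated categories~\cite{AET23}, he obtains a flip-flop for the
posets of all torsion classes.

The present proof uses none of these tools, for two reasons. First,
there is only one map $f$, and it is given by a formula. Hence there
are no complements to construct and no square of maps to check. Second,
torsion classes are determined by the vanishing of $\Hom$, which for
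pairs is the same over $Q$ and over $Q'$. This gives the flip-flop for
all torsion classes, and it restricts to the finitely generated ones
because generators can be written down.

Several ingredients are not new. The partition according to the simple
at $x$ is Ladkani's. It is formulated for torsion classes
in~\cite[Theorem~3]{Goguet26}, and Goguet also observes that one part
comes from a smaller algebra, by Jasso's reduction~\cite{Jasso15}.
Either deleting $x$ or reflecting at $x$ is the inductive step used
in~\cite[Section~4]{IngallsThomas09} and~\cite{Thomas18} to match
torsion or torsion-free classes with sortable elements.
Proposition~\ref{p:rho} is an elementary case of the correspondence of
torsion pairs under tilting~\cite{HRS96,AET23}, and the generator in
Proposition~\ref{p:fg} is modeled on Bongartz's universal
extension~\cite{Bongartz81}. We prove directly everything that we use
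from this list.

\medskip

Two posets $Z$ and $Z'$ are \emph{universally derived equivalent} if
the functor categories $\cA^Z$ and $\cA^{Z'}$ have triangle equivalent
derived categories for every abelian category $\cA$. Posets related by
a flip-flop have this property~\cite[Corollary~1.3]{Ladkani07u}. That
result is stated for finite posets, so we recall in the appendix why it
holds in general. By a theorem of Happel~\cite[(I.5.7)]{Happel88},
acyclic quivers with derived equivalent path algebras are connected by
a sequence of reflections at sinks and sources. Theorem~\ref{t:ff}
therefore yields the other results of~\cite{Ladkani07c}.

\begin{theorem} \label{t:der}
If two finite acyclic quivers have derived equivalent path algebras,
then their posets of cluster tilting objects are universally derived
equivalent.
\end{theorem}

Any two orientations of a tree are connected by
reflections~\cite{BGP73}, and for a Dynkin quiver $\ftors Q$ is the
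Cambrian lattice~\cite{Reading06} of its
orientation~\cite{IngallsThomas09}. This gives the following special
case.

\begin{cor}
Up to universal derived equivalence, the Cambrian lattice of a simply
laced Dynkin diagram does not depend on the orientation.
\end{cor}

\section{Representations of $Q$ and $Q'$ as pairs}
\label{sec:pairs}

All classes of objects are taken to be closed under isomorphism. For a
class $\cG$ in an additive category, let $\lp\cG$ consist of the
objects $M$ with $\Hom(M,G) = 0$ for all $G \in \cG$. The torsion
classes of a quiver are exactly the classes
$\lp\cG$~\cite{Dickson66}. Indeed, $\lp\cG$ is closed under quotients
and extensions. Conversely, for a torsion class $\cX$ one takes for
$\cG$ all the quotients $M/tM$, where $tM$ is the largest
subrepresentation of $M$ lying in $\cX$.

For $N \in \rep R$, put
\[
\Phi N = \bigoplus_{y \to x} N(y) ,
\]
with one summand for each arrow of $Q$ ending at $x$. A morphism
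$p : N \to N_1$ induces a linear map $\Phi N \to \Phi N_1$, which we
also denote by $p$. A representation of $Q$ is a representation $N$ of
$R$ together with a linear map $\Phi N \to W$, where $W$ is the space
at $x$. For $Q'$ the map is $W \to \Phi N$. Taking $W = 0$, we regard
$\rep R$ as a subcategory of both $\rep Q$ and $\rep Q'$. It is closed
under quotients and extensions in both.

A \emph{pair} $E = (N,K)$ consists of $N \in \rep R$ and a subspace
$K \subseteq \Phi N$. A morphism $(N,K) \to (N_1,K_1)$ is a morphism
$p : N \to N_1$ with $p(K) \subseteq K_1$. Pairs form an additive
$k$-linear category, with two functors
\begin{align*}
E_Q &= (N,\ \Phi N \twoheadrightarrow \Phi N / K) \in \rep Q , &
E_{Q'} &= (N,\ K \hookrightarrow \Phi N) \in \rep Q' .
\end{align*}
The passage from $E_Q$ to $E_{Q'}$ is the reflection functor
of~\cite{BGP73}, and the next lemma restates its basic properties.

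\begin{lemma} \label{l:pairs}
\begin{enumerate}
\item[(a)] The functors $E \mapsto E_Q$ and $E \mapsto E_{Q'}$ are
fully faithful.
\item[(b)] Every representation of $Q$ has the form $E_Q \oplus S^n$,
and every representation of $Q'$ has the form $E_{Q'} \oplus S'^n$.
\item[(c)] $\Hom(E_Q, S) = 0$ and $\Hom(S', E_{Q'}) = 0$. Hence
$\lp S$ is the class of all the $E_Q$.
\item[(d)] If a morphism of pairs $(N,K) \to (N_1,K_1)$ maps $N$ onto
$N_1$, then $(N,K)_Q \to (N_1,K_1)_Q$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For either functor, $p : N \to N_1$ extends to the vertex $x$ if
and only if $p(K) \subseteq K_1$, and the extension is unique.

(b) Split off a complement to the image of $\Phi N \to W$,
respectively the kernel of $W \to \Phi N$.

(c) The map $\Phi N \to \Phi N/K$ is surjective and $K \to \Phi N$ is
injective. The last assertion then follows from~(b).

(d) The map $\Phi N \to \Phi N_1$ is surjective.
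\end{proof}

\section{Torsion classes coming from $\Qx$}
\label{sec:X}

Restriction $M \mapsto M|_R$ is exact, so each $\cU \in \tors R$ gives
two torsion classes in $\rep Q$,
\begin{align*}
\ol{\cU} &= \{ M \in \rep Q \,:\, M|_R \in \cU \} , \\
f(\cU) &= \ol{\cU} \cap \lp S
= \{ (N,K)_Q \,:\, N \in \cU,\ K \subseteq \Phi N \} .
\end{align*}
The first contains $S$ and the second does not. Both constructions
preserve inclusions.

\begin{prop} \label{p:X}
\begin{enumerate}
\item[(a)] The map $\cU \mapsto \ol{\cU}$ is an isomorphism from
$\tors R$ to the poset of torsion classes in $\rep Q$ containing $S$.
\item[(b)] The torsion classes in $\rep Q'$ not containing $S'$ are
precisely the torsion classes in $\rep R$.
\item[(c)] $\cU$ is finitely generated if and only if $\ol{\cU}$ is,
and in that case so is $f(\cU)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) As $x$ is a sink, every $M \in \rep Q$ fits in an exact sequence
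$0 \to S^n \to M \to M|_R \to 0$. So a torsion class $\cX$ with
$S \in \cX$ contains $M$ if and only if it contains $M|_R$. Hence
$\cX \mapsto \cX \cap \rep R$ is an order preserving inverse.

(b) As $x$ is a source of $Q'$, every representation which is nonzero
at $x$ has $S'$ as a quotient.

(c) If $\ol{\cU} = \fac M$, then $\cU = \fac (M|_R)$. Conversely, let
$\cU = \fac N$. A surjection $N^r \to N_1$ is a morphism of pairs
$(N,0)^r \to (N_1,K_1)$ for any $K_1$. Thus $f(\cU) = \fac (N,0)_Q$ by
Lemma~\ref{l:pairs}(d), and $\ol{\cU} = \fac \bigl( (N,0)_Q \oplus S
\bigr)$ by Lemma~\ref{l:pairs}(b).
\end{proof}

\section{Torsion classes under the BGP reflection}
\label{sec:Y}

Let $\cV$ be a torsion class in $\rep Q$ not containing $S$. A nonzero
morphism to $S$ is surjective, so $\cV \subseteq \lp S$ and all the
objects of $\cV$ have the form $E_Q$. Put
\[
\rho(\cV) = \{ E_{Q'} \oplus S'^n \,:\, E_Q \in \cV,\ n \geq 0 \} .
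\]

\begin{prop} \label{p:rho}
The map $\rho$ is an isomorphism from the poset of torsion classes in
$\rep Q$ not containing $S$ to the poset of torsion classes in
$\rep Q'$ containing $S'$. For every pair $E$,
\begin{equation} \label{e:rho}
E_Q \in \cV \Longleftrightarrow E_{Q'} \in \rho(\cV) .
\end{equation}
\end{prop}
\begin{proof}
Let $\cF$ be any class of pairs, with images $\cF_Q$ and $\cF_{Q'}$.
By Lemma~\ref{l:pairs}(a)--(c),
\begin{align*}
\lp(\cF_Q \cup \{S\}) &= \{ E_Q \,:\, E \in \lp\cF \} , \\
\lp(\cF_{Q'}) &= \{ E_{Q'} \oplus S'^n \,:\, E \in \lp\cF,\ n \geq 0 \} .
\end{align*}
The first is a torsion class not containing $S$, the second is a
torsion class containing $S'$, and $\rho$ takes the first to the
second.

Every torsion class $\cV = \lp\cG$ not containing $S$ is of the first
kind. Indeed, since $\cV \subseteq \lp S$, we may add $S$ to $\cG$ and
then remove the summands $S$ from the other members of $\cG$. Every
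torsion class $\lp\cG$ containing $S'$ is of the second kind, since no
member of $\cG$ can have $S'$ as a summand. Hence $\rho$ is well
defined and surjective.

Both sides of~\eqref{e:rho} say that $E \in \lp\cF$. It follows that
$\cV \subseteq \cV_1$ if and only if $\rho(\cV) \subseteq \rho(\cV_1)$.
\end{proof}

\begin{prop} \label{p:fg}
$\cV$ is finitely generated if and only if $\rho(\cV)$ is.
\end{prop}
\begin{proof}
Suppose that $\rho(\cV) = \fac (G_{Q'} \oplus S'^n)$ for a pair $G$,
so that $G_Q \in \cV$. If $E_Q \in \cV$, there is a surjection
$(G_{Q'} \oplus S'^n)^r \to E_{Q'}$. Since $S'$ vanishes on $R$, the
resulting morphism of pairs $G^r \to E$ is surjective on $R$. By
Lemma~\ref{l:pairs}(d), $\cV = \fac G_Q$.

Conversely, suppose that $\cV = \fac G_Q$ with $G = (N,K)$. Choose a
basis $u_1, \dots, u_d$ of $\Phi N$, regard $u = (u_1, \dots, u_d)$ as
a single vector of $\Phi(N^d)$, and put
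\[
H = (N^d,\ K^d + ku) .
\]
Then $H_Q$ is a quotient of $G_Q^d$, so it lies in $\cV$. We claim that
\[
\rho(\cV) = \fac (G_{Q'} \oplus H_{Q'} \oplus S') .
\]
The three summands lie in $\rho(\cV)$. So it suffices to show, for
$E = (N_1,K_1)$ with $E_Q \in \cV$, that $E_{Q'}$ is spanned by the
images of morphisms from $G_{Q'}$ and $H_{Q'}$.

Since $E_Q \in \fac G_Q$, the images of the morphisms $p : G \to E$
span $N_1$. This settles the vertices other than $x$, and shows that
the vectors $p(u_i)$ span $\Phi N_1$. As $\Hom(G,E)$ is a vector space,
any vector $v$ of $E_{Q'}(x) = K_1$ can therefore be written as
\[
v = p_1(u_1) + \dots + p_d(u_d) , \qquad p_i \in \Hom(G,E) .
\]
Now $(p_1, \dots, p_d) : N^d \to N_1$ takes $K^d$ into $K_1$ and $u$ to
$v$. It is thus a morphism $H \to E$, and the image of
$H_{Q'} \to E_{Q'}$ at $x$ contains $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ff}]
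Let $X = \ftors R$ and $Y = \{ \cV \in \ftors Q : S \notin \cV \}$. By
Proposition~\ref{p:X}(c), $f$ is an order preserving map $X \to Y$. By
Propositions~\ref{p:X}, \ref{p:rho} and~\ref{p:fg},
\begin{align*}
\ftors Q = \{ \ol{\cU} \,:\, \cU \in X \} \sqcup Y , &&
\ftors Q' = X \sqcup \rho(Y) ,
\end{align*}
and in each case the two parts are isomorphic to $X$ and $Y$. It
remains to find the inclusions between the parts. Let $\cU \in X$ and
$\cV \in Y$.

In $\rep Q$, the class $\cV$ does not contain $\ol{\cU}$, because of
$S$. Since $\cV \subseteq \lp S$,
\[
\ol{\cU} \supseteq \cV \Longleftrightarrow f(\cU) \supseteq \cV .
\]
Hence $\ftors Q \simeq (X \sqcup Y, \leq^f_+)$.

In $\rep Q'$, the class $\cU$ does not contain $\rho(\cV)$, because of
$S'$. For $N \in \rep R$ we have $N = (N,0)_{Q'}$, and every $(N,K)_Q$
is a quotient of $(N,0)_Q$. So by~\eqref{e:rho},
\[
\rho(\cV) \supseteq \cU
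\Longleftrightarrow (N,0)_Q \in \cV \text{ for all } N \in \cU
\Longleftrightarrow \cV \supseteq f(\cU) .
\]
Hence $\ftors Q' \simeq (X \sqcup Y, \leq^f_-)$, and the theorem
follows from~\eqref{e:IT}.
\end{proof}

With $\tors$ in place of $\ftors$, and without
Propositions~\ref{p:X}(c) and~\ref{p:fg}, the same argument shows that
$\tors Q$ and $\tors Q'$ are related by a flip-flop. This is the case
of path algebras in~\cite[Theorem~2]{Goguet26}.

\section{Example}
\label{sec:example}

For comparison with~\cite[Section~5]{Ladkani07c}, take
$Q : 1 \to 2 \to 3$ and $x = 3$, so that $Q' : 1 \to 2 \leftarrow 3$
and $\Phi N = N(2)$. There are five indecomposable pairs, listed below
with representations given by their dimension vectors.
\[
\begin{array}{c|ccccc}
E & \mathsf{a} & \mathsf{b} & \mathsf{c} & \mathsf{d} & \mathsf{e} \\
\hline
(N,K) & (01,0) & (01,k) & (11,0) & (11,k) & (10,0) \\
E_Q & 011 & 010 & 111 & 110 & 100 \\
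E_{Q'} & 010 & 011 & 110 & 111 & 100
\end{array}
\]
We specify a class by its indecomposables. The nine elements of $Y$ are
\[
\mathsf{abcde}, \quad \mathsf{bcde}, \quad \mathsf{bde}, \quad
\mathsf{cde}, \quad \mathsf{ab}, \quad \mathsf{de}, \quad
\mathsf{b}, \quad \mathsf{e}, \quad \varnothing ,
\]
and the five elements of $X$ are mapped as follows.
\[
\begin{array}{c|ccccc}
\cU & \{01,11,10\} & \{11,10\} & \{01\} & \{10\} & \varnothing \\
\hline
f(\cU) & \mathsf{abcde} & \mathsf{cde} & \mathsf{ab} & \mathsf{e} &
\varnothing
\end{array}
\]
Placing each $\cU$ immediately below $f(\cU)$ gives the Tamari lattice
$\cT_{\cC_Q}$ with $14$ elements. Placing it immediately above gives
$\cT_{\cC_{Q'}}$.

For $\cV = \mathsf{cde} = \fac \mathsf{c}_Q$, the proof of
Proposition~\ref{p:fg} has $G = \mathsf{c}$ and $H = \mathsf{d}$, so
$\rho(\cV) = \fac (110 \oplus 111 \oplus 001)$. The summand
$H_{Q'} = 111$ cannot be omitted.

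\appendix

\section{Flip-flops of infinite posets}

The following lemma is needed only to deduce Theorem~\ref{t:der} when
the posets are infinite. The proof is the cone construction
of~\cite{Ladkani07u}; see also~\cite{DJW19}.

\begin{lemma}
For an order preserving map $f : X \to Y$ between arbitrary posets,
$(X \sqcup Y, \leq^f_+)$ and $(X \sqcup Y, \leq^f_-)$ are universally
derived equivalent.
\end{lemma}
\begin{proof}
Let $\cA$ be abelian and let $f^* : \cA^Y \to \cA^X$ be the exact
functor of composition with $f$. A complex of functors from
$(X \sqcup Y, \leq^f_+)$ to $\cA$ amounts to a complex $B$ over
$\cA^Y$ and a morphism $\alpha : A \to f^*B$ of complexes over
$\cA^X$. For $\leq^f_-$, it amounts to $B$ and a morphism
$\gamma : f^*B \to C$. Keeping $B$ fixed, define
\begin{align*}
F(\alpha) = \bigl( f^*B \to \Cone(\alpha) \bigr) , &&
F'(\gamma) = \bigl( \Cone(\gamma)[-1] \to f^*B \bigr)
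\end{align*}
by the canonical inclusion and projection. Here
$\Cone(\alpha) = A[1] \oplus f^*B$ has the differential
$\left( \begin{smallmatrix} -d_A & 0 \\ \alpha & d_{f^*B}
\end{smallmatrix} \right)$. Both functors preserve quasi-isomorphisms,
and commute with shifts and cones up to the usual signs, so they induce
triangulated functors on the derived categories. The chain maps
\begin{align*}
(\alpha, -1, 0) &: A \to f^*B \oplus A \oplus f^*B[-1] , \\
(0, -1, \gamma) &: f^*B[1] \oplus C \oplus f^*B \to C ,
\end{align*}
together with the identity of $B$, define natural transformations
$1 \to F'F$ and $FF' \to 1$. The first is a monomorphism with cokernel
$\Cone(1_{f^*B})[-1]$, and the second is an epimorphism with kernel
$\Cone(1_{f^*B})$. Both are therefore quasi-isomorphisms, and $F$
induces an equivalence.
\end{proof}

\end{document}
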